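\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Intermittency at the transition to chaos]{Intermittency at the transition to chaos in any dimension, without regularity of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transition from synchronisation to chaos in i.i.d.\ compositions of $C^2$ maps is intermittent, with universal exponents, in any dimension. Our non-degeneracy hypotheses require no density for the noise, and they admit finite families of maps as well as maps with critical points. We also extend Le Jan's theorem on atomic sample measures from negative to zero top Lyapunov exponent.
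\end{abstract}

\maketitle

\section{Introduction}

Two orbits driven by the same noise may converge to each other, or they may keep being pulled apart. The first behaviour, synchronisation, goes with a negative top Lyapunov exponent. The second, chaos, goes with a positive one. The passage between them is a basic bifurcation of random dynamical systems, and it is the place where the exponent alone does not predict what nearby orbits do.

For stochastic flows with non-degenerate noise, Baxendale and Stroock \cite{BS,Bax} described the invariant measures of the two-point motion, which include an infinite one at zero exponent. For random maps, Yu, Ott and Chen \cite{YOC} and Pikovsky \cite{Pik} predicted intermittency from numerical and heuristic arguments.

Homburg and Kalle \cite{HK} proved intermittency for certain systems of affine interval maps. Goverse, Homburg and Lamb \cite{GHL} proved it for circle endomorphisms of degree two with uniformly distributed additive noise. They ask whether intermittency and infinite stationary measures accompany the transition in general. They also name three settings that their theorem leaves open: higher dimension, critical points, and noise with finitely many values.

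We give an affirmative answer, under non-degeneracy hypotheses, that covers all three settings. The main obstacle is the noise. The approach of \cite{BS,Bax,GHL} builds martingales from eigenfunctions of a twisted Koopman operator, whose spectral gap comes from smoothing by the noise. A finite family of maps provides no such smoothing, and with exponent zero it does not contract on average either. Our proof uses no spectral gap and assumes no mixing of the one-point motion. In Section~\ref{s:strategy} we outline what takes their place.

\subsection{Main results}

Let $f_1,f_2,\dots$ be independent $C^2$ maps of a closed manifold $M$, with a compactly supported law $\nu$, that map a compact set $K$ into itself. We call $(\nu,K)$ a \emph{system}. For $x,y\in K$ write
\[
f^n=f_n\circ\dots\circ f_1,\qquad (x_n,y_n)=(f^nx,f^ny),\qquad d_n=d(x_n,y_n).
\]
The top Lyapunov exponent of a stationary probability measure $\mu$ on $K$ is
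\[
\lambda(\mu)=\lim_{n\to\infty}\frac1n\int\E\log\|Df^n(x)\|\,d\mu(x).
\]
The hypotheses are stated precisely in Section~\ref{s:hyp}. In words, they are as follows.
\begin{itemize}
\item[(H1)] The maps are unlikely to collapse short distances. This holds for local diffeomorphisms. We call (H1) \emph{global} if it holds at all distances, as it does for diffeomorphisms.
\item[(H2)] The derivative contracts directions on average. This expresses simplicity of the top exponent, and is void in dimension one.
\item[(H3)] Every non-zero tangent vector almost surely has unbounded iterates.
\item[(H4)] Any two points can be mapped together close to any prescribed point.
\end{itemize}
Systems are close if their laws are weakly close and their invariant sets are Hausdorff close. The notation $\asymp$ means that the ratio lies between two positive constants, which are uniform over the neighbourhood in the theorem.

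\begin{theorem}[Topological random dynamics]\label{t:1}
Let a system satisfy (H1)--(H4). There are $\delta>\delta'>0$ and a neighbourhood of the system in which the following holds. For each system in the neighbourhood, the exponents of all its stationary measures have the same sign and are comparable. Let $\lambda$ be one of them, and put
\[
\zeta=\min\{n\ge0: d_n>\delta\},\qquad H=\log(\delta/d(x,y)).
\]
The statements on $\zeta$ below hold for $0<d(x,y)\le\delta'$ and $n\ge1$.
\begin{enumerate}
\item \textbf{Synchronisation:} if $\lambda<0$, then $d_n\to0$ almost surely for all $x,y$, and
\[
\PP(\zeta>n)\asymp\min\{1,H(n^{-1/2}+|\lambda|)\}.
\]
\item \textbf{Intermittency:} if $\lambda=0$, then $\sup_{x,y}\E d_n\to0$. For all $x,y$, almost surely $\frac1n\sum_{k<n}d_k\to0$, while $d_n>\delta$ infinitely often unless the orbits merge. Moreover
\[
\PP(\zeta>n)\asymp\min\{1,Hn^{-1/2}\}.
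\]
\item \textbf{Chaos:} if $\lambda>0$, then $\E\zeta\asymp H/\lambda$.
\end{enumerate}
Suppose in addition that (H1) is global, and let $x\ne y$. Then the orbits almost surely never merge. If $\lambda\ge0$, then
\begin{equation}\label{e:mean}
\frac1n\sum_{k=0}^n\E d_k\asymp\lambda+n^{-1/2}\qquad\text{for } n\ge n_0(x,y),
\end{equation}
and $\liminf\frac1n\sum_{k<n}d_k\ge c\lambda$ almost surely, with a uniform $c>0$.
\end{theorem}

Hypothesis (H3) rules out a negative exponent, so part (1) concerns the neighbours of the given system. The tail $n^{-1/2}$ is the integrated form of the $-3/2$ law of on-off intermittency \cite{HPH}. Formula \eqref{e:mean} says that the mean distance grows linearly with the exponent past the transition.

Extend the maps to a two-sided sequence $\omega=(f_n)_{n\in\Z}$. The \emph{sample measures} of $\mu$ are the almost sure limits $\mu_\omega=\lim_n(f_0\circ\dots\circ f_{-n})_*\mu$. Let $\Delta$ be the diagonal of $K^2$.

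\begin{theorem}[Stationary measures]\label{t:2}
Consider a system in the neighbourhood of Theorem~\ref{t:1}.
\begin{enumerate}
\item If $\lambda\le0$, there is a unique stationary measure $\mu$ on $K$. Its sample measures are Dirac masses, and its copy on $\Delta$ is the only stationary probability measure of the two-point motion.
\item If $\lambda=0$ and (H1) is global, the two-point motion has a non-zero stationary Radon measure on $K^2\setminus\Delta$. Every such measure $\eta$ is infinite, and
\[
0<\liminf_{\varepsilon\to0}\frac{\eta\{d\ge\varepsilon\}}{\log(1/\varepsilon)}\le\limsup_{\varepsilon\to0}\frac{\eta\{d\ge\varepsilon\}}{\log(1/\varepsilon)}<\infty .
\]
\item If $\lambda>0$ and (H1) is global, the two-point motion has a stationary probability measure on $K^2\setminus\Delta$. Every such measure $\eta$ satisfies $\int d(x,y)\,d\eta\asymp\lambda$.
\end{enumerate}
\end{theorem}

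Le Jan \cite{LJ} showed that for random diffeomorphisms a negative top exponent forces the sample measures to be finitely supported. The next result reaches the borderline case. It does not need (H4).

\begin{theorem}[Sample measures]\label{t:3}
Let $\mu$ be an ergodic stationary measure with $\lambda(\mu)=0$, and assume (H1)--(H3) for $K=\operatorname{supp}\mu$. Then there is an integer $k$ such that $\mu_\omega$ is almost surely uniformly distributed on $k$ points.
\end{theorem}

Neither (H2) nor (H3) can be dropped here. Random rotations of the circle violate only (H3). A hyperbolic automorphism of $\T^2$ and its inverse, chosen with equal probabilities, violate only (H2). In both cases Lebesgue measure has exponent zero and is equal to its sample measures.

The following criteria help to verify the hypotheses.

\begin{proposition}\label{p:crit}
Assume (H1), and that every unit vector $v$ has $\PP(|Df^nv|>1)>0$ for some $n$.
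\begin{enumerate}
\item (H3) holds if and only if no unit vector has $\PP(|Df^nv|\to0)>0$.
\item Assume (H2), and let $\mu$ be an ergodic stationary measure with $\lambda(\mu)=0$. If for some $n_0$ the law of $x_{n_0}$ is absolutely continuous with respect to $\mu$ for every $x\in K$, then (H3) holds.
\item If the maps are local diffeomorphisms and $\sup_x\E\log\|\wedge^2Df^n(x)\|<0$ for some $n$, then (H3) implies (H2).
\end{enumerate}
\end{proposition}

Consider, for instance, random surface diffeomorphisms that contract area on average, satisfy (H4), and can expand every vector. Whatever their law, there are only three possibilities. Some tangent vector tends to zero with positive probability, or all stationary measures have positive exponent, or the system is intermittent as in Theorem~\ref{t:1}(2).

By part (2) of the proposition, (H3) costs little when the noise has a density. Since the theorems hold on a weak neighbourhood, they then apply to all sufficiently fine discretisations of that noise.

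\begin{example}\label{ex}
Let $m\ge2$. Let $g_0$ act on each coordinate of $\T^m$ by $\theta\mapsto\theta-\frac1{4\pi}\sin2\pi\theta$, and let $g_1,\dots,g_l$ generate $SL_m(\Z)$ as a semigroup. Let $\nu_{p,q}$ be the law of $x\mapsto g_i(x+u)$, where $i=0$ with probability $p$, otherwise $i$ is uniform in $\{1,\dots,l\}$, and $u$ is independent and uniform on $(q^{-1}\Z/\Z)^m$. This law is supported on finitely many analytic diffeomorphisms. For every large $q$ there is $p\in(0,1)$ such that $\nu_{p,q}$ has exponent zero and satisfies all conclusions of Theorems~\ref{t:1} and~\ref{t:2} for that case.
\end{example}

\subsection{Context}

The two sides of the transition have well developed theories for singular noise. See \cite{New,BM} for negative exponents, and \cite{BNM} and its references for expansion on average. For random Blaschke products the transition is studied in \cite{GO}, by methods of complex analysis.

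A close relative of our problem is the affine recursion with zero top exponent \cite{BBE}, where recurrence and local contraction in higher dimension are due to Aoun, Brofferio and Peign\'e \cite{ABP1,ABP2}. There the matrices are independent, whereas here they are read along an orbit of which we know nothing beyond stationarity. Exact exit time asymptotics for Markov walks are known under a spectral gap assumption \cite{GLL}.

Several ingredients are borrowed. Comparing maxima with survival probabilities is the idea of Wiener--Hopf theory \cite[Ch.~XII]{Fel}, and it was developed for stationary increments in \cite{AGP}. The variable $\sup_nQ_{0,n}$ below corresponds to the reverse norm control variable of \cite{ABP1}. Bounding distortion by a sum of derivatives is the classical device of Schwartz and Sacksteder. The use of excursions to measure growth at the diagonal follows \cite{Bax,GHL}.

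We obtain two-sided bounds rather than exact asymptotics, and we do not claim that the infinite stationary measure is unique. We also leave open whether (H3) follows from the other hypotheses when the exponent is zero and every vector can be expanded.

\subsection{Organization of the paper}

Section~\ref{s:setting} contains the hypotheses and the strategy, and Section~\ref{s:fluct} the main estimates. Theorem~\ref{t:1} is proved in Section~\ref{s:top}, and Theorems~\ref{t:2} and~\ref{t:3} in Section~\ref{s:stat}. Section~\ref{s:ver} treats Proposition~\ref{p:crit} and Example~\ref{ex}.

\section{Setting and strategy of the proof}\label{s:setting}

Fix a closed connected Riemannian manifold $M$ and a compact set $\mathcal F\subset C^2(M,M)$. A system consists of a probability measure $\nu$ on $\mathcal F$ and a compact set $K$, with more than one point, such that $f(K)\subset K$ for $\nu$-almost every $f$. Initial points are taken in $K$, and tangent vectors are based in $K$.

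\subsection{Hypotheses}\label{s:hyp}

Fix $s_0>0$, $C_0\ge1$ and $r_0\in(0,\infty]$.

\smallskip\noindent\textbf{(H1)} For $0<d(x,y)\le r_0$ and for all unit vectors $v$,
\[
\E\,(d_0/d_1)^{s_0}\le C_0,\qquad \E\,|Df_1v|^{-s_0}\le C_0 .
\]
The hypothesis is global if $r_0=\infty$. Neighbourhoods are taken among the systems that satisfy (H1) with these constants.

For suitable constants, (H1) holds for every system if $\mathcal F$ consists of local diffeomorphisms. Critical points are allowed if the noise moves them. For example, take $f=g(\cdot+u)$ on the circle, where $g$ has non-degenerate critical points and $u$ has a H\"older distribution function. The difference quotients of $g$ at small scales are $C^1$ close to $g'$, so they have uniformly simple zeros, and (H1) follows.

For a linear map $A$ and a unit vector $v$ with $Av\neq0$, put
\[
R(A,v)=\sup\bigl\{|Au\wedge Av|/|Av|^2:\ |u|=1,\ u\perp v\bigr\},
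\]
with $R=0$ in dimension one. This is the norm of the derivative of the projective action of $A$ at $v$.

\smallskip\noindent\textbf{(H2)} There are $N\ge1$ and $s_1>0$ with $\sup_{|v|=1}\E\,R(Df^N,v)^{s_1}<1$.

\smallskip For local diffeomorphisms, this holds if every stationary measure has a simple top exponent and carries no invariant subbundle with a smaller top exponent \cite{BNM}.

\smallskip\noindent\textbf{(H3)} For every unit vector $v$, almost surely $\sup_n|Df^nv|=\infty$.

\smallskip\noindent\textbf{(H4)} For all $x,y,x^*\in K$ and $r>0$, there is $n$ with $\PP(x_n,y_n\in B(x^*,r))>0$.

\smallskip Balls are open balls of $M$.

We treat vectors and pairs together. A \emph{state} is a unit vector $v$ at a point $x$, of \emph{size} $t=0$, or a pair of distinct points $(x,y)$, of size $t=d(x,y)$. Put
\[
S_n=\log|Df^nv|\quad\text{or}\quad S_n=\log(d_n/d_0),\qquad X_n=S_n-S_{n-1},\qquad t_n=te^{S_n}.
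\]

Choose $L\ge e$ and a small $\delta_0\le r_0$ with the following properties. Every $f\in\mathcal F$ is $L$-Lipschitz. Every $\exp_x$ is $2$-bi-Lipschitz on the ball of radius $L\delta_0$. The maps $\exp_{f(x)}^{-1}\circ f\circ\exp_x$ have first and second derivatives bounded by $L$ on the ball of radius $\delta_0$. In particular $X_n\le\log L$.

A pair of small size has a direction, the unit vector $v$ with $y=\exp_x(tv)$. Let $v_n$ be the direction of the state at time $n$. As long as $t_{n-1}\le\delta_0$, define
\[
F_n=\exp_{x_n}^{-1}\circ f_n\circ\exp_{x_{n-1}},\qquad A_n=\int_0^1DF_n(\theta t_{n-1}v_{n-1})\,d\theta .
\]
Then $A_nv_{n-1}=e^{X_n}v_n$ holds exactly. For a vector, $A_n=Df_n(x_{n-1})$. Write $A_{k,n}=A_n\cdots A_{k+1}$ and $R_{k,n}=R(A_{k,n},v_k)$ for $n>k$, with $A_{k,k}=I$ and $R_{k,k}=1$. We have
\begin{equation}\label{e:R}
R_{k,n}\le R_{k,j}R_{j,n},\qquad R_{n-1,n}\le Le^{-X_n}.
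\end{equation}

\begin{lemma}\label{l:unif}
Let a system satisfy (H1)--(H3). There are $s\in(0,1]$, $\rho<1$, $N_0$, $\delta_1\in(0,L^{-N}\delta_0]$ and a neighbourhood of the system in which every state of size at most $\delta_1$ satisfies
\begin{equation}\label{e:unif}
\E e^{-2sX_1}\le C_0,\qquad \E R_{0,N}^{2s}\le\rho,\qquad \PP\Bigl(\max_{n\le N_0}S_n>1\Bigr)\ge e^{-s/2}.
\end{equation}
If (H4) holds too, then for each $r>0$ there are $N_1\ge1$, $c_1>0$ and a neighbourhood in which
\begin{equation}\label{e:steer}
\PP\bigl(x_n,y_n\in B(x^*,r)\text{ for some }n\le N_1\bigr)\ge c_1\qquad\text{for all }x,y,x^*\in K.
\end{equation}
\end{lemma}

\begin{proof}
Take $s=\min\{s_0,s_1,1\}/4$. The first inequality follows from (H1) and Jensen's inequality.

Let systems converge to the given one, and let states with sizes tending to zero converge to a vector $v$. The matrices $A_j$ depend continuously on the state and the maps, and $Df^nv\ne0$ almost surely. So $(S_1,\dots,S_n,R_{0,N})$ converges in law. By (H1), $R_{0,N}\le L^Ne^{-S_N}$ has a bounded moment of order $4s$. Hence $\E R_{0,N}^{2s}$ converges to $\E R(Df^N,v)^{2s}$, which is below $1$ uniformly in $v$.

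By (H3), the vector $v$ has $\PP(\max_{k\le n}S_k>1)>e^{-s/2}$ for some $n$. The event is open, so this inequality persists for nearby systems and states. Compactness of the unit tangent bundle over $K$ gives \eqref{e:unif}. The same argument on $K^3$, with (H4) for the radius $r/2$, gives \eqref{e:steer}.
\end{proof}

\subsection{Strategy of the proof}\label{s:strategy}

Run the system up to an independent geometric time $G$ with mean about $1/z$. Let $a$ be the \emph{largest} probability, over all small states, that $S_n$ stays below $1$ up to that time.

Each new record of $S_n$ is the last one with probability at most $a$, so the maximum has mean at least about $1/a$. Each step contributes to the final fall from the maximum with probability $O(a)$, so the fall has mean $O(a/z)$. Under a stationary law the difference of the two has mean about $\lambda/z$. When $\lambda=0$ this forces $a\ge c\sqrt z$.

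This is information about a single state, which we do not know. The key step, Proposition~\ref{p:ball}, shows that on a fixed proportion of the rare event of survival, this state carries along a whole ball whose radius does not depend on $z$. The proof uses the maximality of $a$ to control distortion conditionally on the rare event. By (H4) every state can enter the ball, so all survival probabilities are comparable to $a$. The counting argument can then be reversed, which gives $a\le C\sqrt z$.

\section{Fluctuations of the distance}\label{s:fluct}

We work in a neighbourhood where \eqref{e:unif} holds, with $0<\delta\le\delta_1$. Positive constants $c,C$ may change from line to line. They are uniform over the neighbourhood, the states and $z$. Until $\delta$ is fixed in Proposition~\ref{p:ball}, they do not depend on $\delta$. Hypothesis (H4) is first used in Section~\ref{s:sign}.

For $H\ge0$ let
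\[
\zeta=\min\{n\ge0:t_n>\delta\},\qquad \kappa_H=\min\bigl(\zeta,\ \min\{n:S_n>H\}\bigr),\qquad Z_n=H-S_n .
\]
For vectors $\zeta=\infty$. For a pair with $H=\log(\delta/d(x,y))$ we have $\kappa_H=\zeta$ and $d_n=\delta e^{-Z_n}$. By (H1), a pair almost surely does not merge before $\zeta$.

\subsection{Two moment bounds}

\begin{lemma}\label{l:green}
For every state of size at most $\delta$ and every $H\ge0$,
\[
\E\sum_{n<\kappa_H}(1+Z_n)e^{-sZ_n}\le C .
\]
In particular $\E\sum_{n<\zeta}d_n\le C\delta$ whenever $d(x,y)\le\delta$.
\end{lemma}

\begin{proof}
Let $h\ge1$ be an integer, and suppose that $n<\kappa_H$ and $Z_n\le h$. Using the last inequality of \eqref{e:unif} $h$ times in succession, we get $\kappa_H\le n+hN_0$ with conditional probability at least $e^{-sh/2}$. So the expected number of $n<\kappa_H$ with $Z_n\le h$ is at most $hN_0e^{sh/2}$. The sum is therefore at most $\sum_h(1+h)e^{-s(h-1)}hN_0e^{sh/2}<\infty$. The last assertion uses $s\le1$.
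\end{proof}

To compare the norm of $A_{k,n}$ with the growth of the state, put
\[
Q_{k,n}=e^{S_k-S_n}\|A_{k,n}\|,\qquad W_{k,k}=1,\qquad W_{k,n}=R_{k,n-1}e^{-X_n}\quad(n>k).
\]

\begin{lemma}\label{l:Q}
For $k\le n<\zeta$ we have $Q_{k,n}\le2L\sum_{j=k}^nW_{k,j}$. There is $\theta<1$ such that, for every state of size at most $\delta$ and $n\ge1$,
\begin{equation}\label{e:W}
\E\Bigl[(1+|S_n|)\bigl(W_{0,n}^s+(e^{-X_1}W_{1,n})^s\bigr);\,n<\zeta\Bigr]\le C\theta^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\perp v_k$ be a unit vector, and write $A_{k,j}u=e^{S_j-S_k}(\alpha_jv_j+u_j)$ with $u_j\perp v_j$. Then $|u_j|\le R_{k,j}$ and $\alpha_k=0$. Also
\[
|\alpha_j-\alpha_{j-1}|\le e^{-X_j}|A_ju_{j-1}|\le LW_{k,j}.
\]
For $n>k$ this gives $Q_{k,n}\le1+L\sum_{j=k+1}^nW_{k,j}+R_{k,n}$, and $R_{k,n}\le LW_{k,n}$ by \eqref{e:R}. The first claim follows.

Split $[0,n]$ into blocks of length $N$ and fewer than $N$ single steps. By \eqref{e:R}, \eqref{e:unif} and the Markov property, $\E[R_{0,n}^{2s};n<\zeta]\le C\rho^{n/N}$. The factors of $W_{0,n}$ and of $e^{-X_1}W_{1,n}$ belong to consecutive time intervals. So on $\{n<\zeta\}$ both have moments of order $2s$ bounded by $C\rho^{n/N}$. Moreover $\E[(1+|S_n|)^2;n<\zeta]\le Cn^2$. The Cauchy--Schwarz inequality gives \eqref{e:W}.
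\end{proof}

For vectors the lemma uses only (H1) and (H2), and it yields
\begin{equation}\label{e:supQ}
\E\sup_nQ_{0,n}^s\le C,\qquad 0\le\E\log\|Df^n(x)\|-\E S_n\le C .
\end{equation}
The Markov chain on unit vectors is Feller, because $Df_1v\neq0$ almost surely. By the Krylov--Bogolyubov argument, every stationary $\mu$ on $K$ lifts to a stationary measure $\hat\mu$ of this chain. By \eqref{e:supQ}, every such lift satisfies
\begin{equation}\label{e:lift}
\int\E S_n\,d\hat\mu=n\lambda(\mu).
\end{equation}

\subsection{Survival up to a geometric time}

For $0<z\le1/2$, let $G$ be independent of the maps, with $\PP(G\ge n)=(1-z)^n$ for $n\ge0$. If $\sigma$ is a stopping time, then given $\sigma\le G$ and the past, $G-\sigma$ has the law of $G$ and is independent of the future maps. We use this throughout. Define
\[
a=a(z)=\sup\bigl\{\PP(G<\kappa_1):\ \text{states of size at most }\delta\bigr\}.
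\]
Since $\PP(G=0)=z$, we have $z\le a\le1$.

\begin{lemma}\label{l:ladder}
For every state of size at most $\delta$ and every $H\ge0$,
\begin{align}
\PP(G<\kappa_H)&\le(H+1)a,\label{e:ladder}\\
\E\Bigl[\max_{n\le G}S_n-S_G;\,G<\zeta\Bigr]&\le C\,\frac az\,\PP(G<\zeta).\label{e:fall}
\end{align}
For every stationary measure $\mu$,
\begin{equation}\label{e:low}
(1-z)\lambda(\mu)\ge z/a-Ca .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_0=0$ and $\sigma_{i+1}=\min\{n>\sigma_i:S_n>S_{\sigma_i}+1\}$. Let $I$ be the last index with $\sigma_I\le G$. On $\{G<\kappa_H\}$ we have $I\le H$. For each $i$, the event $\{I=i,\ G<\zeta\}$ has probability at most $a$, by restarting at $\sigma_i$. This proves \eqref{e:ladder}.

Put $\bar S_k=\max_{k\le n\le G}S_n$, so that $\bar S_0-S_G=\sum_{k=1}^G(\bar S_{k-1}-\bar S_k)$. The $k$th term equals $(S_{k-1}-\bar S_k)^+$. It is at most $X_k^-$, and it vanishes unless $\bar S_k-S_k<X_k^-$. Apply \eqref{e:ladder} at time $k$ with $H=X_k^-$. The left side of \eqref{e:fall} is then at most
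\[
a\sum_{k\ge1}(1-z)^k\,\E\bigl[X_k^-(X_k^-+1);\,k-1<\zeta\bigr]\le Ca\sum_{k\ge0}(1-z)^k\PP(k<\zeta).
\]
The last sum is $\PP(G<\zeta)/z$, which proves \eqref{e:fall}.

For a vector, $\PP(I\ge i)\ge(1-a)^i$ and $\bar S_0\ge I$. Therefore
\[
\E S_G\ge\frac1a-1-C\frac az\ge\frac1a-C\frac az ,
\]
where we used $a\ge z$ and enlarged $C$. Integrate against $\hat\mu$, and use \eqref{e:lift} and $\E G=(1-z)/z$, to obtain \eqref{e:low}.
\end{proof}

\subsection{From one state to a ball}

\begin{proposition}\label{p:ball}
There are $C_2\ge1$, $\delta\in(0,\delta_1]$ and $r=\delta/(2C_2)$, uniform over the neighbourhood, with the following property. For every $z$ there is $x^*\in K$ such that
\[
\PP\Bigl(\sum_{n\le G}\Lip\bigl(f^n|_{B(x^*,r)}\bigr)\le C_2\Bigr)\ge\frac a4 .
\]
\end{proposition}

\begin{proof}
For a state of size at most $\delta$, define the adapted variables
\[
Y_n=W_{0,n}+\sum_{k=1}^ne^{S_{k-1}-X_k}W_{k,n}.
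\]
Apply \eqref{e:ladder} at time $n$ with $H=1-S_n$. This gives
\begin{equation}\label{e:cond}
\E\Bigl[\sum_{n\le G}Y_n^s;\,G<\kappa_1\Bigr]\le a\sum_{n\ge0}\E\bigl[(2-S_n)Y_n^s;\,n<\kappa_1\bigr].
\end{equation}
Bound $Y_n^s$ by the sum of the $s$th powers of its terms. For $1\le k\le n<\kappa_1$ we have
\[
2-S_n\le(2-S_{k-1})(1+|S_n-S_{k-1}|).
\]
Use \eqref{e:W} at time $0$ for the terms $W_{0,n}$, and at time $k-1$ for the others, and sum over $n$. By Lemma~\ref{l:green} with $H=1$, the series on the right of \eqref{e:cond} is at most
\[
C+C\,\E\sum_{j<\kappa_1}(2-S_j)e^{sS_j}\le C' .
\]
Here $C'\ge1$ depends on neither $z$ nor $\delta$. We may therefore set
\[
C_1=2L(4C')^{1/s},\qquad C_2=4C_1^2,\qquad \delta=\min\{\delta_1,(2LC_1)^{-1}\}.
\]

Choose a state with $\PP(G<\kappa_1)\ge a/2$, and let $x^*$ be its base point. By \eqref{e:cond} and Markov's inequality, with probability at least $a/4$ we have $G<\kappa_1$ and $\sum_{n\le G}Y_n^s\le4C'$. We work on this event, where $2L\sum_{n\le G}Y_n\le C_1$. Lemma~\ref{l:Q} gives
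\begin{equation}\label{e:V}
Q_{0,n}+\sum_{k=1}^nQ_{k,n}e^{S_{k-1}-X_k}\le C_1\qquad(n\le G).
\end{equation}
Since $Y_k\ge e^{S_{k-1}}/L$ and $S_G\le1$, we also have $\sum_{n\le G}e^{S_n}\le C_1/2+e\le C_1$.

For $w\in T_{x^*}M$ with $|w|\le r$, let $w_n=F_n\circ\dots\circ F_1(w)$, and let $P_n$ be the derivative of this composition at $w$. We claim that for $n\le G$ it is defined and
\begin{equation}\label{e:claim}
\|P_n\|\le C_1e^{S_n}\qquad\text{for all }|w|\le r .
\end{equation}
This is clear for $n=0$. Suppose it holds at all times $j<n$. Then $|w_j|\le C_1re^{S_j}\le\min\{\delta,\delta e^{S_j}\}$, so $w_n$ is defined. For $k\le n$, the error $E_k=DF_k(w_{k-1})-A_k$ satisfies
\[
\|E_k\|\le L(|w_{k-1}|+t_{k-1})\le2L\delta e^{S_{k-1}}\le e^{S_{k-1}}/C_1 .
\]
From $P_k=(A_k+E_k)P_{k-1}$ we get $P_n=A_{0,n}+\sum_{k=1}^nA_{k,n}E_kP_{k-1}$. Thus $e^{-S_n}\|P_n\|$ is at most the left side of \eqref{e:V}, and \eqref{e:claim} follows.

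Returning from the charts to $M$ gives $\Lip(f^n|_{B(x^*,r)})\le4C_1e^{S_n}$. The sum over $n\le G$ is at most $4C_1^2=C_2$.
\end{proof}

From now on $\delta$ and $r$ are fixed. On the event in the proposition, any two points of the ball stay within distance $\delta$ up to time $G$.

\subsection{The sign of the exponent}\label{s:sign}

We shrink the neighbourhood so that \eqref{e:steer} holds for this $r$. This is the neighbourhood of Theorem~\ref{t:1}. If a pair merges, we set $e^{S_n}=0$ from then on.

\begin{lemma}\label{l:harnack}
There is a constant $b\ge e$ such that, for every state of any size and every integer $m\ge1$,
\begin{equation}\label{e:harnack}
\PP\Bigl(\sum_{n\le G}e^{S_n}>b^m\Bigr)\le(1-ca)^m .
\end{equation}
Moreover, for all $x,y\in K$,
\begin{equation}\label{e:stay}
\PP(d_n\le\delta\text{ for all }N_1\le n\le G)\ge ca .
\end{equation}
\end{lemma}

\begin{proof}
With probability at least $c_1$, the state enters $B(x^*,r)$ within $N_1$ steps. If $G$ has not yet passed, apply Proposition~\ref{p:ball} from the entry time. This proves \eqref{e:stay}. It also shows that, with $C_3=L^{N_1}(N_1+C_2)$,
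\[
\PP\Bigl(\sum_{n\le G}e^{S_n}\le C_3\Bigr)\ge c_1a/4 .
\]
Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $n$ with $\sum_{j=\sigma_i}^ne^{S_j}>C_3e^{S_{\sigma_i}}$. By the Markov property, $\PP(\sigma_m\le G)\le(1-ca)^m$. With $b=LC_3$ we have $e^{S_{\sigma_i}}\le b^i$. So on $\{\sigma_m>G\}$ the sum in \eqref{e:harnack} is at most $C_3\sum_{i<m}b^i\le b^m$.
\end{proof}

\begin{proposition}\label{p:a}
Let $\lambda$ be the exponent of any stationary measure. Then, for $0<z\le1/2$,
\begin{equation}\label{e:a}
a(z)\asymp\sqrt z+|\lambda|\quad\text{if }\lambda\le0,\qquad a(z)\asymp\frac z{\sqrt z+\lambda}\quad\text{if }\lambda\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For a vector, put $\Sigma_k=\sum_{n=k}^Ge^{S_n}$. Let $J$ be the number of $k\in[0,G]$ with $\Sigma_k\le be^{S_k}$. Applying \eqref{e:harnack} with $m=1$ at time $k$ gives $\E J\ge ca/z$. Summing \eqref{e:harnack} over $m$ gives $\E\log\Sigma_0\le C/a$.

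The sequence $\Sigma_k$ decreases, and $\Sigma_{k+1}\le(1-1/b)\Sigma_k$ for each $k<G$ counted by $J$. Hence
\[
S_G=\log\Sigma_G\le\log\Sigma_0-(J-1)/b ,
\]
and $\E S_G\le C/a-ca/z$. Integrating against $\hat\mu$ and recalling \eqref{e:low}, we obtain
\[
\frac za-Ca\le(1-z)\lambda\le C\frac za-ca .
\]
If $\lambda\le0$, the left inequality gives $a\ge c(\sqrt z+|\lambda|)$, and then the right one gives $a\le C(\sqrt z+|\lambda|)$. If $\lambda\ge0$, the right inequality gives $a\le C\sqrt z$ and $a\lambda\le Cz$, and then the left one gives $z/a\le\lambda+C\sqrt z$.
\end{proof}

The function $a$ does not depend on the stationary measure. Letting $z\to0$ in \eqref{e:a} therefore shows that all exponents have the same sign and are comparable.

\section{Topological random dynamics}\label{s:top}

In this section we prove Theorem~\ref{t:1}. Put $\delta'=\delta/b$ and $\Gamma=\{(x,y)\in K^2:d(x,y)>\delta\}$. For a pair with $0<d(x,y)\le\delta$, we always take $H=\log(\delta/d(x,y))$.

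\subsection{Separation times and the mean distance}

By \eqref{e:ladder}, and by \eqref{e:harnack} with $m=\lfloor H/\log b\rfloor$,
\begin{equation}\label{e:two}
c\min\{1,Ha\}\le\PP(G<\zeta)\le(H+1)a .
\end{equation}
The upper bound holds for $d(x,y)\le\delta$, and the lower bound for $d(x,y)\le\delta'$, in which case $H\ge1$. Writing $u_n=\PP(\zeta>n)$, we have $\PP(G<\zeta)=z\sum_n(1-z)^nu_n$.

If $\lambda>0$, divide \eqref{e:two} by $z$ and let $z\to0$. By \eqref{e:a} this gives $\E\zeta\le C(H+1)/\lambda$, and $\E\zeta\ge cH/\lambda$ when $d(x,y)\le\delta'$.

Let $\lambda\le0$. For $z=1/(n+1)$ we have $\PP(G\le n)\ge1/2$, so
\begin{equation}\label{e:tail}
u_n\le C(H+1)(n^{-1/2}+|\lambda|)\qquad(0<d(x,y)\le\delta,\ n\ge1).
\end{equation}
Now let $d(x,y)\le\delta'$. Letting $z\to0$ in \eqref{e:two} gives $u_n\ge c\min\{1,H|\lambda|\}$. It remains to prove $u_n\ge c\min\{1,Hn^{-1/2}\}$. By monotonicity we may assume $n\ge H^2$, and by the previous bound we may assume $|\lambda|\le n^{-1/2}$. Take $z=1/(\Lambda n)$ with $\Lambda\ge2$. Then \eqref{e:two} and \eqref{e:tail} give
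\[
\frac{cH}{\sqrt{\Lambda n}}\le z\sum_{k<n}u_k+u_n\le\frac{CH}{\Lambda\sqrt n}+u_n .
\]
A large constant $\Lambda$ gives the required bound. This proves all statements on $\zeta$ in Theorem~\ref{t:1}.

\begin{lemma}\label{l:occ}
For all $x,y\in K$,
\[
\E\sum_{n\le G}d_n=\sum_{n\ge0}(1-z)^n\,\E d_n\le\frac Ca .
\]
If (H1) is global, the number $O$ of visits to $\Gamma$ up to time $G$ satisfies $\E O\ge c\,\PP(\zeta\le G)/a$.
\end{lemma}

\begin{proof}
By \eqref{e:stay}, after each visit to $\Gamma$ there is probability at least $ca$ that no visit occurs $N_1$ or more steps later, up to time $G$. Hence $\E O\le C/a$. Each maximal run of times outside $\Gamma$ starts at time $0$ or just after a visit. By Lemma~\ref{l:green}, it contributes at most $C\delta$ to the sum in conditional mean. So $\E\sum_{n\le G}d_n\le C(1+\E O)\le C/a$.

Suppose (H1) is global. Starting in $\Gamma$, the probability of no further visit up to time $G$ is at most
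\[
z+a\,\E\bigl[1+\log^+(\delta/d_1)\bigr]\le Ca ,
\]
by \eqref{e:two}. So once $\Gamma$ has been reached, the expected number of visits is at least $c/a$.
\end{proof}

Let $\lambda\ge0$. Taking $z=1/(n+1)$ in the lemma gives, for all pairs,
\begin{equation}\label{e:upper}
\sum_{k=0}^n\E d_k\le C(\lambda n+\sqrt n).
\end{equation}
Suppose (H1) is global and $x\ne y$, so that the orbits almost surely never merge. Take $z=\Lambda/n$. For large $n$ we have $\PP(\zeta\le G)\ge1/2$ by \eqref{e:two}, so $\sum_k(1-z)^k\E d_k\ge c/a$. By the Markov property and the lemma, the terms with $k>n$ contribute at most $Ce^{-\Lambda}/a$. A large constant $\Lambda$, together with \eqref{e:a}, gives the lower bound in \eqref{e:mean}.

\subsection{Zero Lyapunov exponent}

Let $\lambda=0$. By \eqref{e:tail}, $\zeta$ is almost surely finite for every pair of distinct points. So $d_n>\delta$ infinitely often unless the orbits merge. By \eqref{e:upper}, the series $\sum_j2^{-j}\sum_{k\le2^j}d_k$ has finite mean, so $\frac1n\sum_{k<n}d_k\to0$ almost surely. The remaining assertion is the following.

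\begin{proposition}
If $\lambda=0$, then $\beta_n=\sup_{x,y}\E d_n$ tends to zero.
\end{proposition}

\begin{proof}
We first show that, for all pairs and all sufficiently large $n$,
\begin{equation}\label{e:gap}
\PP(d_k\le\delta\text{ for all }n\le k\le2n)\ge c .
\end{equation}
Let $\sigma_1$ be the first time with $d_k\le\delta'$. Let $\tau_i$ be the first visit to $\Gamma$ after $\sigma_i$, and let $\sigma_{i+1}$ be the first time after $\tau_i$ with $d_k\le\delta'$. The two-sided estimate for $u_n$ shows that
\[
\E\min\{\zeta,n+1\}\le Cn\,\PP(\zeta>2n)\qquad\text{whenever }d(x,y)\le\delta' .
\]
This also holds on the diagonal, where $\zeta=\infty$. Every time with $d_k\le\delta'$ lies in some $[\sigma_i,\tau_i)$, so
\[
\sum_{k\le n}\PP(d_k\le\delta')\le Cn\sum_i\PP(\sigma_i\le n,\ \tau_i>\sigma_i+2n).
\]
By \eqref{e:upper}, the left side is at least $n/2$ for large $n$, uniformly in the pair. The events on the right are disjoint, and each implies the event in \eqref{e:gap}. This proves \eqref{e:gap}.

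Fix $\varepsilon\in(0,\delta)$. By \eqref{e:tail} applied at time $n$, the event in \eqref{e:gap} occurs together with $d_n>\varepsilon$ with probability at most $C(1+\log(\delta/\varepsilon))n^{-1/2}$. Hence $\PP(d_n\le\varepsilon)\ge c/2$ for all pairs and all large $n$, where $c$ does not depend on $\varepsilon$.

By the Markov property, $\beta_n$ decreases to a limit $\beta$, and for every $m$ and large $n$,
\[
\beta\le\beta_{n+m}\le(1-c/2)\beta_m+L^m\varepsilon .
\]
Let $\varepsilon\to0$ and then $m\to\infty$. We get $\beta\le(1-c/2)\beta$, so $\beta=0$.
\end{proof}

\subsection{Positive Lyapunov exponent}

Let $\lambda>0$ and let (H1) be global. It remains to prove the almost sure lower bound on the mean distance. For $0<d(x,y)\le\delta$, inequality \eqref{e:fall} gives
\begin{equation}\label{e:depth}
\E[Z_G;\,G<\zeta]\le(H+Ca/z)\,\PP(G<\zeta),
\end{equation}
whatever the sign of $\lambda$. Dividing by $z$ and letting $z\to0$ yields $\E\sum_{n<\zeta}Z_n\le(H+C/\lambda)\E\zeta$. Therefore
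\[
\E\zeta^2\le2\,\E\sum_{n<\zeta}(\zeta-n)\le\frac C\lambda\,\E\sum_{n<\zeta}(1+Z_n)\le C\lambda^{-3}(H+1)^2 .
\]
By (H1), the successive return times to $\Gamma$ thus have conditional means at most $C/\lambda$ and bounded conditional second moments. The strong law for martingales shows that $\Gamma$ is almost surely visited with lower frequency at least $c\lambda$.

\subsection{Negative Lyapunov exponent}

Let $\lambda<0$. Letting $z\to0$ in \eqref{e:harnack} with $m=1$ gives $\PP(\sum_nd_n<\infty)\ge c|\lambda|$ for every pair. By the Markov property and L\'evy's zero--one law, this probability is $1$. The proof of Theorem~\ref{t:1} is complete. \qed

\section{Stationary measures for the two-point motion}\label{s:stat}

Write $P$ for the Markov operator of the two-point motion. The measure $\E[\mu_\omega\otimes\mu_\omega]$ is $P$-stationary, because $(f_1)_*\mu_\omega$ is the sample measure of the shifted sequence and $f_1$ is independent of $\mu_\omega$.

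If $\lambda\le0$, then $\E d_n\to0$ for every pair. So any two stationary measures on $K$ coincide, and every $P$-stationary probability measure is carried by $\Delta$. For $\E[\mu_\omega\otimes\mu_\omega]$ this says that $\mu_\omega$ is a Dirac mass. This proves Theorem~\ref{t:2}(1).

\subsection{Construction}

Assume that (H1) is global and $\lambda\ge0$. Fix $x\ne y$ and let
\[
\eta_z=\sum_{n\ge0}(1-z)^n\delta_{(x,y)}P^n,\qquad\text{so that}\qquad(1-z)\eta_zP=\eta_z-\delta_{(x,y)} .
\]
By Lemma~\ref{l:occ}, $\int d(x',y')\,d\eta_z\le C/a$, and $\eta_z(\Gamma)\ge c/a$ for small $z$.

If $\lambda=0$, then $a\to0$, and the measures $a\eta_z$ have a non-zero vague limit point on $K^2\setminus\Delta$. Since $d_1\le Ld_0$, the operator $P$ preserves the continuous functions with compact support in $K^2\setminus\Delta$. So the limit is stationary.

If $\lambda>0$, a weak limit point of the probability measures $z\eta_z$ is stationary and gives $\overline\Gamma$ mass at least $c\lambda$. Both $\Delta$ and its complement are invariant, so we may restrict to the complement and normalise. For any stationary probability measure $\eta$ on $K^2\setminus\Delta$, integrating Lemma~\ref{l:occ} gives
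\[
c\,\frac za\int\PP(\zeta\le G)\,d\eta\le\int d(x,y)\,d\eta\le C\,\frac za .
\]
Letting $z\to0$ proves Theorem~\ref{t:2}(3).

\subsection{The growth rate at the diagonal for $\lambda=0$}

We recall Kac's formula. Let $T=\min\{n\ge1:d_n>\delta\}$. Suppose that $\eta$ is $\sigma$-finite and stationary, that $\eta(\Gamma)<\infty$, and that $T<\infty$ almost surely for $\eta$-almost every pair. Then
\begin{equation}\label{e:kac}
\eta(\,\cdot\,)=\int_\Gamma\E\sum_{0\le n<T}\mathbf 1\{(x_n,y_n)\in\cdot\,\}\,d\eta(x,y).
\end{equation}
Indeed, iterating stationarity shows that $\eta$ dominates the right side, and that $\eta|_\Gamma$ dominates the distribution of the return point. The last two measures have the same mass, so they are equal, and the right side is stationary. The difference of the two sides is then stationary and vanishes on $\Gamma$. It is zero because $\Gamma$ is reached from almost every pair.

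Let $\lambda=0$ and let (H1) be global. For $0<d(x,y)\le\delta$ and $h\ge1$, put
\[
g_h(x,y)=\E\,\#\{n<\zeta:Z_n\le h\}.
\]

\begin{lemma}\label{l:g}
We have $g_h(x,y)\le C(H+1)h$. If $d(x,y)\le\delta'$, then $\liminf_{h\to\infty}g_h(x,y)/h\ge c$.
\end{lemma}

\begin{proof}
By \eqref{e:tail}, a pair with $Z_n\le h$ reaches $\Gamma$ within $Ch^2$ steps with probability at least $1/2$. So $g_h\le Ch^2$ for all pairs. With $n=\lceil h^2\rceil$, \eqref{e:tail} then gives
\[
g_h\le\E\min\{\zeta,n\}+Ch^2\,\PP(\zeta>n)\le C(H+1)h .
\]
For the lower bound take $z=(\Lambda/h)^2$, so that $a/z\le Ch/\Lambda$. By \eqref{e:depth} and Markov's inequality,
\[
g_h\ge\frac1z\,\PP(G<\zeta,\ Z_G\le h)\ge\frac1z\,\PP(G<\zeta)\Bigl(1-\frac Hh-\frac C\Lambda\Bigr).
\]
Fix a large constant $\Lambda$. For large $h$, \eqref{e:two} shows that the right side is at least $cH/\sqrt z\ge ch$.
\end{proof}

Let $\eta$ be a non-zero stationary Radon measure on $K^2\setminus\Delta$. Formula \eqref{e:kac} applies. With Lemma~\ref{l:g} and (H1) it gives
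\[
\eta\{d\ge\delta e^{-h}\}=\eta(\Gamma)+\int_\Gamma\E\bigl[g_h(x_1,y_1);\,d_1\le\delta\bigr]d\eta\le Ch\,\eta(\Gamma).
\]
Since $\beta_n\to0$, stationarity gives $\eta\{d\le\delta'\}>0$. By \eqref{e:kac}, the excursions from $\Gamma$ that enter $\{d\le\delta'\}$ have positive measure. Apply the strong Markov property at the entry time, Lemma~\ref{l:g} and Fatou's lemma. We obtain $\liminf_{h\to\infty}h^{-1}\eta\{d\ge\delta e^{-h}\}>0$, which completes the proof of Theorem~\ref{t:2}. \qed

\subsection{Sample measures without irreducibility}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Everything up to Proposition~\ref{p:ball} applies, and \eqref{e:low} gives $a\ge c\sqrt z$. Choose $z_j\to0$ such that the centres in Proposition~\ref{p:ball} converge to a point $x^*\in K$. Let $B=K\cap B(x^*,r/2)$. For $x,y\in B$ and large $j$,
\[
\E\zeta\ge z_j^{-1}\PP(G<\zeta)\ge cz_j^{-1/2}.
\]
So $\E\zeta=\infty$ on $B\times B$. The stationary measure $\eta=\E[\mu_\omega\otimes\mu_\omega]$ satisfies $\eta(B\times B)\ge\mu(B)^2>0$.

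Suppose that $\eta(\Delta)=0$. Under $\eta$ the sequence $(d_n)$ is then positive and stationary, so $\sum_nd_n=\infty$ almost surely. By Lemma~\ref{l:green}, $T$ is almost surely finite. Formula \eqref{e:kac} gives $\int_\Gamma\E T\,d\eta=1$, so $\E T<\infty$ for almost every pair in $\Gamma$. By the Markov property, an excursion from such a pair almost surely avoids $B\times B$. Then \eqref{e:kac} gives $\eta(B\times B)=0$, a contradiction. Hence $\eta(\Delta)>0$, and $\mu_\omega$ has an atom with positive probability.

We conclude as in \cite{LJ}. The two-sided stationary chain $(f_n,x_n)$ is ergodic, and $\mu_\omega$ is the conditional law of $x_0$ given the maps. The function $\mu_\omega(\{x_0\})$ does not decrease under the shift, so it is almost surely constant. The constant has mean $\eta(\Delta)>0$. Thus $\mu_\omega$ is almost surely uniform on $1/\eta(\Delta)$ points.
\end{proof}

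\section{Verifying the hypotheses}\label{s:ver}

For local diffeomorphisms, $\E X_1$ is a continuous function of the vector. The Krylov--Bogolyubov argument then has the following standard consequence. The limits of $\frac1n\inf_v\E S_n$ and $\frac1n\sup_v\E S_n$ are the least and the greatest value of $\int\E X_1\,d\hat\mu$ over stationary measures $\hat\mu$ on unit vectors.

\begin{proof}[Proof of Proposition~\ref{p:crit}]
(1) By compactness there are $n_1$ and $c>0$ such that $\PP(\max_{n\le n_1}S_n>c)\ge c$ for all vectors. So whenever $S_n\ge-h$, any given level is later exceeded with a conditional probability bounded below in terms of $h$ and that level. By L\'evy's zero--one law, almost surely $S_n\to-\infty$ or $\sup_nS_n=\infty$.

(2) Suppose that some vector tends to zero with positive probability. Apply \eqref{e:supQ} at time $n_0$ and use absolute continuity. It follows that $\PP(\|Df^n(x)\|\to0)>0$ on a set of positive $\mu$-measure. So under a stationary lift of $\mu$, we have $S_n\to-\infty$ with positive probability. Kesten's theorem \cite{Kes} states that partial sums of a stationary sequence satisfy $\limsup S_n/n<0$ almost surely on this event. But $S_n/n\to\lambda(\mu)=0$ almost surely, by \eqref{e:supQ} and the subadditive ergodic theorem. This contradiction and part (1) give (H3).

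(3) We may assume $\dim M\ge2$. By (H3) and the ergodic theorem, no stationary measure on unit vectors has negative mean increment. Hence $\inf_v\E S_n\ge-o(n)$, and uniformly in $v$,
\[
\E\log R(Df^n,v)\le\E\log\|\wedge^2Df^n\|-2\,\E S_n\le-cn+o(n).
\]
For fixed $n$ the logarithm on the left is uniformly bounded, so (H2) holds for a large $N$ and a small $s_1$.
\end{proof}

\begin{proof}[Proof of the assertion in Example~\ref{ex}]
Let $\nu_p$ be the corresponding law with $u$ uniform on $\T^m$, and take $K=\T^m$. Then (H1) is global, the law of $x_1$ does not depend on $x$, and the matrices $Df_n(x_{n-1})$ are i.i.d. Write $\lambda(p)$ for their top exponent.

For $p<1$, the semigroup they generate contains $SL_m(\Z)$, so it is strongly irreducible and proximal. For such matrices the top exponent is simple, and $\frac1n\E S_n\to\lambda(p)$ uniformly in $v$ \cite[Ch.~III]{BL}. This gives (H2), by the first inequality in the last display.

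Furstenberg's theorem gives $\lambda(0)>0$, and
\[
\lambda(1)=\int_0^1\log\bigl(1-\tfrac12\cos2\pi\theta\bigr)\,d\theta<0 .
\]
The function $\lambda$ is continuous on $[0,1)$ by irreducibility \cite{FK}, and upper semicontinuous at $1$. So its zeros form a non-empty compact subset of $(0,1)$.

Let $\lambda(p)=0$. Any two points can be translated into the open dense basin of the sink of $g_0$, contracted there, and then sent near any prescribed point. This gives (H4). At its source, $g_0$ has derivative $\frac32I$, so every vector can be expanded. Proposition~\ref{p:crit}(2) gives (H3). Let $\mathcal U$ be the union of the open neighbourhoods that Theorem~\ref{t:1} provides for these $\nu_p$.

Let $\mathcal O_+$ be the set of laws with $\inf_v\E S_n>0$ for some $n$, and $\mathcal O_-$ the set with $\sup_v\E S_n<0$ for some $n$. These sets are open and disjoint. The compact curve $p\mapsto\nu_p$ lies in $\mathcal O_+\cup\mathcal U\cup\mathcal O_-$, starts in $\mathcal O_+$ and ends in $\mathcal O_-$. The same is therefore true of $p\mapsto\nu_{p,q}$ for large $q$.

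By connectedness, some $\nu_{p,q}$ lies in $\mathcal U$ but in neither of $\mathcal O_\pm$. By \eqref{e:lift}, it has a stationary measure with non-positive exponent and one with non-negative exponent. In $\mathcal U$ all exponents of a system have the same sign, so $\lambda=0$.
\end{proof}

\end{document}
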